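\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mteo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\St}{S_{\mathrm t}}
\newcommand{\At}{A_{\mathrm t}}
\newcommand{\cA}{\overline{A_{\mathrm t}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}

\begin{document}

\title[A short proof of the splitting theorem]{Non-hyperbolic Iterated Function Systems:\\ a short proof of the splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matias and D\'iaz proved that if a mixing Markov measure splits an iterated function system on $[0,1]$, then the fibre $\bigcap_n T_{\xi_0}\circ\dots\circ T_{\xi_n}([0,1])$ is almost surely a point. They deduced the asymptotic stability of the associated Markov operators.

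We prove this theorem by showing that the mean length $L$ of a fibre satisfies $2L\le L$. The only tools are the Markov property and the definition of mixing. The limit used to obtain this inequality also gives the asymptotic stability. We include short proofs of the accompanying results on attractors, so that all six principal theorems of their paper are obtained under their original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

An iterated function system (IFS) is a family $T_1,\dots,T_k$, $k\ge2$, of continuous maps from a compact metric space $(X,d)$ to itself. For a word $w=w_0\dots w_{n-1}$ of length $|w|=n\ge1$ in the letters $1,\dots,k$, put
\[
T_w=T_{w_0}\circ\dots\circ T_{w_{n-1}}.
\]
For $\xi\in\Sigma_k^+=\{1,\dots,k\}^{\mathbb N}$, write $\xi|n=\xi_0\dots\xi_{n-1}$. The compact sets $T_{\xi|n}(X)$ decrease with $n$, and their intersection is the \emph{fibre} of $\xi$. The set of \emph{weakly hyperbolic sequences} is
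\[
\St=\{\xi\in\Sigma_k^+\colon \operatorname{diam}T_{\xi|n}(X)\to0\}.
\]

Hutchinson \cite{Hu} constructed the attractor and the stationary measure of an IFS of contractions, and Edalat \cite{Ed} did so assuming only $\St=\Sigma_k^+$. Matias and D\'iaz \cite{MD} treated systems for which $\St$ is merely non-empty. We regard the following statement, on which their stability results for interval maps rest, as their main theorem and call it the \emph{splitting theorem}.
\begin{itemize}
\item Let $X=I=[0,1]$, let the maps be injective on an invariant interval $J$, and fix a mixing Markov measure. Suppose that two admissible words $u,v$ with the same first letter send $I$ to disjoint subsets of $J$. Then $\St$ has full measure (Theorem~\ref{t.split}).
\end{itemize}
Its consequences are the asymptotic stability of IFSs with probabilities (Theorem~\ref{t.bern}) and of recurrent IFSs (Theorem~\ref{t.rec}).

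Let us recall the existing proofs. Splitting conditions go back to Dubins and Freedman \cite{DF}, who treated independent iterations of monotone maps; see also \cite{BL}. Almost surely trivial fibres also appear in the study of bony attractors \cite{Ku,KV}.

The proof in \cite[Section 4.1]{MD} first extends $u$ and $v$ to words with a common length and a common last letter. It then fixes a point $x$ and defines a substitution on the cylinders whose images contain $x$. This substitution is shown to be injective and not to decrease measure. Birkhoff's theorem for a power of the shift and a union over rational $x$ finish the argument. The generalisation in \cite[Section 3]{DM1} retains the substitution. For independent iterations of monotone maps, Matias and Silva \cite[Section 3]{MS} have a shorter route. An induction over blocks bounds the probability that the $n$th image contains $x$, and this yields a bound on the mean size of the image.

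We start from the same geometric fact as those papers: for every word $w$, the sets $T_{wu}(I)$ and $T_{wv}(I)$ are disjoint subintervals of $T_w(I)$. Hence their lengths satisfy
\[
|T_{wu}(I)|+|T_{wv}(I)|\le |T_w(I)|.
\]
The simplification is that this inequality need not be iterated. Average it once over the words $w$ of length $n$ that precede the common first letter of $u$ and $v$, and let $n\to\infty$. By mixing, prescribing what is read at position $n$ has no effect in the limit. So the mean length $L$ of a fibre satisfies $2L\le L$, and $L=0$.

The words $u,v$ are used as they are given. There is no auxiliary point, substitution, block induction, contraction constant or ergodic theorem. The same use of mixing replaces the Perron--Frobenius and double limit argument of \cite[Section 5.2]{MD} for the Markov operator. As usual, the passage from backward compositions to convergence in law follows Letac's principle \cite{Le}. Our argument gives no rate of convergence. None is asserted in the theorems of \cite{MD}; for exponential rates see \cite{DM1,MS}.

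Section~\ref{s.statements} contains the statements, numbered as in \cite{MD}. Section~\ref{s.attractors} deals with the three topological theorems and is not used afterwards. The splitting theorem is proved in Section~\ref{s.measure}, and its two consequences in Section~\ref{s.stability}. The examples of Section~\ref{s.examples} show that neither the common first letter nor injectivity can be omitted.

\section{Precise statement of results}\label{s.statements}

\subsection{Topological properties}
For $\xi\in\St$, the limit $\pi(\xi)=\lim_n T_{\xi|n}(x)$ exists and does not depend on $x\in X$. This defines a Borel map $\pi\colon\St\to X$, the \emph{coding map}. Its image $\At$ is the \emph{target set}.

The \emph{Barnsley--Hutchinson operator} is $\BB(K)=\bigcup_iT_i(K)$, and we put $X^*=\bigcap_n\BB^n(X)$. Compact sets are understood to be non-empty, fixed points of $\BB$ to be compact, and limits of sets to be in the Hausdorff distance. A compact set $A$ is
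\begin{itemize}
\item a \emph{Conley attractor} if $\BB^n(\overline U)\to A$ for some open $U\supset A$;
\item a \emph{strict attractor} if, for some open $U\supset A$, we have $\BB^n(K)\to A$ for all compact $K\subset U$, and a \emph{global attractor} if one can take $U=X$;
\item \emph{stable} if for each open $V\supset A$ there is an open $V_0\supset A$ with $\BB^n(V_0)\subset V$ for all $n\ge0$.
\end{itemize}

\begin{mteo}\label{t.local}
If $\St\ne\emptyset$, then $\cA$ is a strict attractor exactly when it is a Conley attractor.
\end{mteo}

\begin{mteo}\label{t.global}
If $\St\ne\emptyset$, the following are equivalent: {\rm(1)} $\cA=X^*$; {\rm(2)} $\BB$ has exactly one fixed point; {\rm(3)} $X^*$ is a global attractor.
\end{mteo}

A sequence is \emph{disjunctive} if every word occurs in it.

\begin{mteo}\label{t.chaos}
Let $\cA$ be a stable fixed point of $\BB$. Let $x\in X$, let $\xi$ be disjunctive, and put $x_n=T_{\xi_n}\circ\dots\circ T_{\xi_0}(x)$. Then
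\[
\cA=\bigcap_{j\ge0}\overline{\{x_n\colon n\ge j\}}=\lim_{j\to\infty}\{x_n\colon n\ge j\}.
\]
\end{mteo}

\subsection{Ergodic properties}
An operator on Borel probability measures is \emph{asymptotically stable} if it has a fixed point to which every orbit converges in the weak$*$ topology. This is then its only fixed point, or \emph{stationary measure}.

\subsubsection{IFSs with probabilities}
A Bernoulli measure $\bb$ on $\Sigma_k^+$ with weights $p_1,\dots,p_k>0$ defines the Markov operator $\fT\mu=\sum_jp_j\,T_{j*}\mu$.

\begin{mteo}\label{t.bern}
Let $X=[0,1]$ and $\#\At\ge2$. Assume that each $T_i$ maps some fixed non-trivial closed interval $J$ injectively into itself. Then, for every $\bb$ with positive weights, $\fT$ is asymptotically stable. Its stationary measure is $\pi_*\bb$, which has no atoms and has support $\cA$. Moreover, no point of $\At$ is isolated.
\end{mteo}

\subsubsection{Recurrent IFSs}
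Let $P=(p_{ij})$ be a $k\times k$ transition matrix with a stationary probability vector $(p_i)$. The associated \emph{Markov measure} $\PP^+$ gives the cylinder $[w]$ of sequences beginning with $w=w_0\dots w_{n-1}$ the mass
\[
\PP^+[w]=p_{w_0}p_{w_0w_1}\cdots p_{w_{n-2}w_{n-1}}.
\]
The word $w$ is \emph{admissible} if this mass is positive. With $\sigma$ denoting the shift, $\PP^+$ is \emph{mixing} if $\PP^+(B\cap\sigma^{-n}C)\to\PP^+(B)\,\PP^+(C)$ for all Borel sets $B,C$.

\begin{defi}\label{d.split}
Let $X=I=[0,1]$ and let $J\subset I$ be a non-trivial closed interval. A Markov measure \emph{splits the IFS in $J$} if
\begin{itemize}
\item each $T_i$ maps $J$ injectively into itself, and
\item there are admissible words $u,v$ with the same first letter such that $T_u(I)$ and $T_v(I)$ are disjoint subsets of $J$.
\end{itemize}
\end{defi}

\begin{mteo}[Splitting theorem]\label{t.split}
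If a mixing Markov measure $\PP^+$ splits an IFS on $[0,1]$ in some interval $J$, then $\PP^+(\St)=1$. Moreover, $\pi_*\PP^+$ has no atoms.
\end{mteo}

An IFS together with an irreducible matrix $P$ is a \emph{recurrent IFS} \cite{BEH}. In this case all $p_i$ are positive. The \emph{inverse measure}, defined by
\[
\PP^-[w_0\dots w_{n-1}]=\PP^+[w_{n-1}\dots w_0],
\]
is the Markov measure with matrix $(p_jp_{ji}/p_i)$ and vector $(p_i)$. The Markov operator $\fS$ acts on probability measures on $\widehat X=X\times\{1,\dots,k\}$ by
\[
\int f\,d\fS\widehat\mu=\int\fS^*f\,d\widehat\mu,
\qquad
\fS^*f(x,i)=\sum_jp_{ij}\,f(T_j(x),j),
\qquad f\in C^0(\widehat X).
\]
For $\xi\in\St$, put $\varpi(\xi)=(\pi(\xi),\xi_0)$.

\begin{mteo}\label{t.rec}
For a recurrent IFS on $[0,1]$, assume that $\PP^-$ is mixing and splits the IFS in some interval $J$. Then $\fS$ is asymptotically stable, with stationary measure $\varpi_*\PP^-$.
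\end{mteo}

\subsection{Preliminaries}
We use two immediate properties of the target set.
\begin{itemize}
\item[(A)] \emph{Every open set that meets $\cA$ contains $T_w(X)$ for some word $w$.} Indeed, it contains some $\pi(\xi)$, and the sets $T_{\xi|n}(X)$ shrink to this point.
\item[(B)] \emph{$T_w(\At)\subset\At$ for every word $w$.} Indeed, if $\xi\in\St$, then uniform continuity of $T_w$ gives $w\xi\in\St$ and $\pi(w\xi)=T_w(\pi(\xi))$.
\end{itemize}

\section{Attractors}\label{s.attractors}

In this section $\St\neq\emptyset$ and $h(A,B)=\sup_{a\in A}d(a,B)$. We use the standard facts that $\BB$ is continuous on compact sets and that a decreasing sequence of compact sets converges to its intersection. The limit in the next lemma is obtained in \cite{MD,DM2} by contradiction, through limits in the space of compact sets. A finite cover gives it directly. The deductions after the lemma, and the proof of Theorem~\ref{t.chaos}, are essentially those of \cite{MD}.

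\begin{lema}\label{l.cover}
For every compact $K$ we have $h(\cA,\BB^n(K))\to0$. Also, $\BB(\cA)=\cA$.
\end{lema}

\begin{proof}
Cover $\cA$ by finitely many open $\epsilon$-balls centred in $\cA$. By (A), each ball contains some $T_w(X)$, and therefore meets $\BB^n(K)$ for all $n\ge|w|$. So $h(\cA,\BB^n(K))\le2\epsilon$ for large $n$.

By (B), $\BB(\cA)\subset\cA$. Hence $h(\cA,\BB(\cA))\le h(\cA,\BB^n(\cA))\to0$, which gives the opposite inclusion.
\end{proof}

\subsection{Proof of Theorem~\ref{t.local}}
Suppose that $\BB^n(\overline U)\to\cA$ and let $K\subset U$ be compact. Then $h(\BB^n(K),\cA)\le h(\BB^n(\overline U),\cA)\to0$. Together with Lemma~\ref{l.cover}, this gives $\BB^n(K)\to\cA$. For the converse, take an open neighbourhood of $\cA$ whose closure lies in the neighbourhood provided by strict attraction. \qed

\subsection{Proof of Theorem~\ref{t.global}}
We have $\BB^n(X)\to X^*$, so $X^*$ is a fixed point. The preceding proof with $U=X$ gives (1)$\Rightarrow$(3). Under (3), every fixed point $K$ satisfies $K=\BB^n(K)\to X^*$, which gives (2). Finally, (2)$\Rightarrow$(1) because $\cA$ and $X^*$ are both fixed. \qed

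\subsection{Proof of Theorem~\ref{t.chaos}}
Let $\Omega=\bigcap_j\overline{\{x_n\colon n\ge j\}}$, which is the limit of the tails. The reversal of any word $w$ occurs infinitely often in $\xi$, so $x_n\in T_w(X)$ infinitely often. By (A), the orbit visits every open set meeting $\cA$ infinitely often. Thus $\cA\subset\Omega$.

Given an open $V\supset\cA$, take $V_0$ from the definition of stability. The orbit visits $V_0$ and from then on stays in $V$. So $\Omega\subset\overline V$ for every such $V$, and $\Omega\subset\cA$. \qed

\section{Measure of $\St$ for IFSs on $[0,1]$}\label{s.measure}

\subsection{Conditioning on a distant word}
Let $\PP$ be a mixing Markov measure and let $z$ be an admissible word. The mean of a function $g$, given that $z$ is read at position $n$, is
\[
E_n^z(g)=\frac1{\PP[z]}\int_{\sigma^{-n}[z]}g\,d\PP .
\]
The next lemma is a standard reformulation of mixing; compare \cite{Re}.

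\begin{lema}\label{l.mix}
If uniformly bounded measurable functions $g_n$ converge to $g$ almost everywhere, then $E_n^z(g_n)\to\int g\,d\PP$.
\end{lema}

\begin{proof}
For an indicator function $f$, the definition of mixing gives $E_n^z(f)\to\int f\,d\PP$. The functionals $E_n^z$ have norm at most $1/\PP[z]$ on $L^1(\PP)$, so this extends by linearity and density to $f=g$. The same bound gives $E_n^z(g_n-g)\to0$, because $g_n\to g$ in $L^1(\PP)$.
\end{proof}

\begin{prop}\label{p.key}
Let $u,v$ be admissible words with the same first letter $a$. Let $\varphi$ be a function from words to $[0,1]$ such that
\begin{equation}\label{e.phi}
\varphi(wi)\le\varphi(w)
\qquad\text{and}\qquad
\varphi(wu)+\varphi(wv)\le\varphi(w)
\end{equation}
for all words $w$ and letters $i$. Then $\varphi(\xi|n)\to0$ for $\PP$-almost every $\xi$.
\end{prop}

\begin{proof}
The functions $\ell_n(\xi)=\varphi(\xi|n)$ decrease to a limit $\ell\ge0$, and $\ell\le\varphi(z)$ on each cylinder $[z]$. Put $L=\int\ell\,d\PP$. Since $u$ and $v$ begin with $a$, the product formula for $\PP$ gives
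\begin{equation}\label{e.markov}
\frac{\PP[wu]}{\PP[u]}=\frac{\PP[wv]}{\PP[v]}=\frac{\PP[wa]}{\PP[a]}
\end{equation}
for every word $w$. The set $\sigma^{-n}[z]$ is the disjoint union of the cylinders $[wz]$ with $|w|=n$. Therefore
\begin{equation}\label{e.key}
E_n^u(\ell)+E_n^v(\ell)
\le\sum_{|w|=n}\frac{\PP[wa]}{\PP[a]}\big(\varphi(wu)+\varphi(wv)\big)
\le E_n^a(\ell_n).
\end{equation}
Let $n\to\infty$. Lemma~\ref{l.mix} gives $2L\le L$, so $L=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.split}}
Take $u,v$ from Definition~\ref{d.split}. Every $T_w$ is injective on $J$, so $T_{wu}(I)$ and $T_{wv}(I)$ are disjoint subsets of $T_w(I)$. Hence $\varphi(w)=m(T_w(I))$ satisfies \eqref{e.phi} for any Borel probability measure $m$ on $I$.\footnote{Images are measured by an arbitrary measure also in \cite[Theorem 2]{DM1} and \cite[Theorem 3.1]{MS}.} By Proposition~\ref{p.key},
\[
m(T_{\xi|n}(I))\to0\qquad\text{for $\PP^+$-almost every $\xi$.}
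\]
The sets $T_{\xi|n}(I)$ are intervals, so taking $m$ to be Lebesgue measure gives $\PP^+(\St)=1$. They all contain $\pi(\xi)$ when $\xi\in\St$, so taking $m=\delta_x$ gives $\PP^+(\pi^{-1}(x))=0$. \qed

\begin{remark}
Theorem~\ref{t.split} remains true if the Markov measure is only ergodic. In that case Lemma~\ref{l.mix} holds for Ces\`aro means, with the same proof, and averaging \eqref{e.key} over $n$ again gives $2L\le L$.
\end{remark}

\section{Asymptotic stability of the Markov operators}\label{s.stability}

\subsection{Recurrent IFSs}
Theorem~\ref{t.rec} follows from Theorem~\ref{t.split}, applied to $\PP^-$, and the next proposition. Its statement is from \cite[Section 5.2]{MD}.

\begin{prop}\label{p.rec}
For a recurrent IFS on a compact metric space, assume that $\PP^-$ is mixing and $\PP^-(\St)=1$. Then $\fS$ is asymptotically stable, with stationary measure $\varpi_*\PP^-$.
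\end{prop}

\begin{proof}
Fix $f\in C^0(\widehat X)$ and $(x,i)\in\widehat X$. Iterating the definition of $\fS^*$ gives
\[
(\fS^*)^nf(x,i)=\sum_{|w|=n}p_{iw_{n-1}}p_{w_{n-1}w_{n-2}}\cdots p_{w_1w_0}\,f(T_w(x),w_0).
\]
The weight of $w$ is $\PP^-[wi]/\PP^-[i]$. So the sum equals $E_n^i(g_n)$, computed for $\PP=\PP^-$, where $g_n(\xi)=f(T_{\xi|n}(x),\xi_0)$. Since $g_n\to f\circ\varpi$ on $\St$, Lemma~\ref{l.mix} gives
\[
(\fS^*)^nf(x,i)\to\int f\,d\varpi_*\PP^-.
\]
Integrate against any probability measure $\widehat\mu$. By dominated convergence, $\fS^n\widehat\mu\to\varpi_*\PP^-$. The limit is stationary because $\fS$ is weak$*$ continuous.
\end{proof}

\subsection{IFSs with probabilities: proof of Theorem~\ref{t.bern}}
We first check that $\bb$ splits the IFS in $J$. Computing $\pi$ from a point of $J$ shows that $\At\subset J$. Take $x\ne y$ in $\At$. By (A), there are words $r,s$ with $T_r(I)\cap T_s(I)=\emptyset$. By (B) and injectivity on $J$, the points $T_r(x)$, $T_r(y)$, $T_s(x)$ are three distinct points of $\At$. One of them is not an endpoint of $J$, so (A) gives a word $z$ with $T_z(I)\subset J$. The words $u=1rz$ and $v=1sz$ then satisfy Definition~\ref{d.split}.

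The measure $\bb$ is a mixing Markov measure with $p_{ij}=p_j$, and it equals its inverse. So Theorems~\ref{t.split} and \ref{t.rec} apply. If $\widehat\mu$ has marginal $\mu$ on $I$, then $\fS\widehat\mu$ has marginal $\fT\mu$. Taking marginals in Theorem~\ref{t.rec} therefore shows that $\fT$ is asymptotically stable with stationary measure $\pi_*\bb$. By Theorem~\ref{t.split}, this measure has no atoms.

Clearly $\pi_*\bb(\cA)=1$. An open set $V$ meeting $\cA$ contains some $T_w(I)$, so
\[
\pi_*\bb(V)\ge\bb([w]\cap\St)=\bb[w]>0.
\]
Thus the support is $\cA$. Finally, if $V\cap\At$ were a single point for some open $V$, this point would be an atom. \qed

\begin{remark}
The same argument proves the later generalisation \cite[Theorem 1]{DM1}. There $X$ is a compact connected subset of $Y^N$, where $Y$ is a separable metric space in which every connected set with more than one point has non-empty interior. The measure $\PP^-$ is mixing. The splitting hypothesis provides $\PP^-$-admissible words $u,v$ with the same first letter such that $q(T_{wu}(X))\cap q(T_{wv}(X))=\emptyset$ for every word $w$ and every coordinate projection $q$.

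Take a probability measure $m$ on $Y$ with full support and apply Proposition~\ref{p.key} to $\varphi(w)=m(q(T_w(X)))$. Almost surely, the compact connected set $\bigcap_nq(T_{\xi|n}(X))$ is $m$-null, and hence is a point. As this holds for each $q$, we get $\PP^-(\St)=1$, and Proposition~\ref{p.rec} applies.
\end{remark}

\section{Examples}\label{s.examples}

Inequality \eqref{e.key} combines \eqref{e.markov}, which uses the common first letter, with \eqref{e.phi}, which uses injectivity. Theorem~\ref{t.split} fails if either hypothesis is omitted.

\begin{example}[Different first letters]
Let $K_1=[0.1,0.2]$ and $K_2=K_3=[0.8,0.9]$. Choose homeomorphisms $T_1\colon I\to[0,0.3]$ and $T_2\colon I\to[0.7,1]$ with $T_1(K_2)=K_1$ and $T_2(K_1)=K_2$. Let $T_3$ be the identity. Let the positive entries of $P$ be exactly $p_{12},p_{13},p_{21},p_{32}$. This matrix is irreducible and has cycles of lengths $2$ and $3$, so $\PP^+$ is mixing.

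The maps are injective, and the admissible words $1$ and $2$ have disjoint images. However, $T_i(K_j)=K_i$ whenever $p_{ij}>0$. So, almost surely, $T_{\xi|n}(I)\supset K_{\xi_0}$ for all $n$, and $\PP^+(\St)=0$.
\end{example}

\begin{example}[A folding map]
Let $T_1(x)=x/3$ and $T_2(x)=(x+2)/3$. Let $T_3$ be a continuous map sending each interval $[j/6,(j+1)/6]$, $0\le j\le5$, affinely onto $I$. The words $11$ and $12$ have the same first letter and disjoint images.

Every interval $K$ either contains a full branch of $T_3$ or lies in two adjacent branches, so $|T_3(K)|\ge\min\{1,3|K|\}$. Let $R_j(\xi)$ be the number of letters $1$ or $2$ in $\xi|j$ minus the number of letters $3$, with $R_0=0$. Induction on $n$ gives
\[
|T_{\xi|n}(I)|\ge3^{-\max_{0\le j\le n}R_j(\xi)}.
\]
For a Bernoulli measure $\bb$ with $p_3>1/2$, the law of large numbers gives $\sup_jR_j<\infty$ almost surely. Hence $\bb(\St)=0$.
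\end{example}

\end{document}
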